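# Spectral compressed sensing with optimal sample complexity and quadratic convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $O(r\log(eN/r))$ Gaussian measurements suffice to recover every length-$N$ sum of $r$ damped exponentials, by an algorithm that starts from zero and converges first linearly and then quadratically. The best previous bound for a quadratically convergent method was $O(\kappa^2r\log r\log^2N)$, where $\kappa$ is a condition number. For convex methods without frequency separation it was $O(r\log^2N)$. Both require a specially weighted Gaussian matrix, whereas our theorem also covers the ordinary i.i.d. one. Our noise error is minimax optimal, and our sample size is optimal for stable recovery. We also close the logarithmic gap in Nemirovski's problem of denoising a signal that satisfies an unknown linear recurrence.

## 1. Introduction

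Let $1\le r\le N/2$. Let $\mathcal S_r\subset\mathbb C^N$ be the closure of the set of sequences
$$x_k=\sum_{l=1}^r c_l\lambda_l^k,\qquad 0\le k<N,\quad c_l,\lambda_l\in\mathbb C .$$
It contains all solutions of linear recurrences of order $r$, since polynomials with distinct roots are dense. We observe
$$y=Bz_\star+\xi\in\mathbb C^m,\qquad z_\star=Dx_\star,\qquad x_\star\in\mathcal S_r,$$
in one of two models.

* **Weighted model (W).** Fix $n_1\le n_2$ with $n_1+n_2=N+1$. Put $c_s=n_2/n_1$, $w_k=\min\{k+1,n_1,N-k\}$ and $D=\operatorname{diag}(\sqrt{w_k})$. Set $d=r(c_s+\log(eN/r))$.
* **Unweighted model (U).** Take $D=I$ and set $d=r\log(eN/r)$.

We call $B$ *Gaussian* if its entries are i.i.d. $\mathcal{CN}(0,1/m)$. We call $\xi$ *Gaussian* if it is independent of $B$ with i.i.d. $\mathcal{CN}(0,\sigma^2/m)$ entries. The letters $C,c$ denote positive absolute constants.

### Previous results

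Wu, Cai, Xu and Yang [1] introduced superfast iterative hard thresholding (SIHT) for model (W). Let $\sigma_{\max},\sigma_{\min}$ be the extreme nonzero singular values of the Hankel matrix of $x_\star$, and let $\kappa=\sigma_{\max}/\sigma_{\min}$. For a fixed signal and a resampling initialization, their main theorem states that, with high probability,
$$\|z_t-z_\star\|_2\le 2^{-2^t}\sigma_{\min}+C\sigma\sqrt{r(c_s+\log N)\log N/m},$$
provided
$$m\ge C\kappa^2\log r\,\bigl(r+\sigma^2/\sigma_{\max}^2\bigr)\max\{c_s,\log N\}\log N .$$
The proof uses the lifted restricted isometry property (LRIP), established in [2] for $m\gtrsim r(c_s+\log N)\log N$. A later analysis of the same iteration for unstructured matrices [3] also needs a factor $\kappa^2$. For bounded $c_s$ the comparison is as follows.

| Reference | Model | Measurements | Method |
|---|---|---|---|
| Heckel–Soltanolkotabi [4] | (U), undamped and separated frequencies only | $r\log N$ | convex program |
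| Cai–Qu–Xu–Ye [5] | (W) | $r\log^2N$ | convex program |
| Wu–Cai–Xu–Yang [2] | (W) | $\kappa^2r\log r\log^2N$ | linear convergence |
| Wu–Cai–Xu–Yang [1] | (W) | $\kappa^2r\log r\log^2N$ | quadratic convergence |
| **Theorem 1** | **(W) and (U)** | $r\log(eN/r)$ | quadratic convergence |

Nemirovski asked for the minimax risk, and for a tractable estimator, when a solution of an unknown recurrence of order $r$ is observed in white noise of variance $\sigma^2$. The best bound I know is due to Ostrovskii [6]. With probability $1-e^{-u}$, his estimator has squared error
$$O\bigl(\sigma^2(r\log(eN)+u)\log^2(er)\log(eN/r)\bigr).$$
The lower bound recorded in [6, §1], which comes from sparse vectors, is of order $\sigma^2(r\log(eN/r)+u)$.

### What is new

Theorem 1 removes $\kappa^2$, the excess logarithms, the resampling and the signal-to-noise condition from the theorem of [1]. It holds for all signals simultaneously and extends to model (U). Theorem 2 gives a matching lower bound. Theorem 3 attains the lower bound in Nemirovski's problem.

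There are two main new ingredients. One is a bound for random Hankel matrices (Theorem 4). The other is a lifting for model (U) whose left inverse is not its adjoint. The optimization steps combine known tools: tangent-space least squares [1, 7], singular value projection [8], and thresholding at an enlarged rank [9].

## 2. Algorithm and results

Write $[M]_K$ for a best Frobenius approximation of $M$ of rank at most $K$, that is, a truncated SVD. Define the norm
$$\|M\|_{(s)}=\Bigl(\sum_{i\le s}\sigma_i(M)^2\Bigr)^{1/2}=\max\{|\langle M,Z\rangle|:\operatorname{rank}Z\le s,\ \|Z\|_F\le1\}.$$
For integers $a\ge1$ we have $\|M\|_{(ar)}\le\sqrt a\,\|M\|_{(r)}$.

### Liftings

We define a linear map $\Gamma$ from signals to matrices, a left inverse $R$, and a rank bound $\rho$.

**In model (W)** we follow [1]. Let $\Gamma z=(z_{i+j}/\sqrt{w_{i+j}})_{0\le i<n_1,\,0\le j<n_2}$, which is an isometry. Put $R=\Gamma^*$ and $\rho=r$.

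**In model (U)** let $n=\lceil N/2\rceil$, $a_i=(i+1)^{-1/4}$ and $\rho=2r$. Let $\Gamma z$ be the block diagonal $2n\times2n$ matrix with blocks
$$(a_ia_jz_{i+j})_{0\le i,j<n}\qquad\text{and}\qquad(a_ia_jz_{N-1-i-j})_{0\le i,j<n}.$$
For any $2n\times 2n$ matrix $Z$ with diagonal blocks $Z',Z''$, set
$$(RZ)_k=\frac1{k+1}\sum_{i+j=k}\frac{Z'_{ij}}{a_ia_j}\quad(0\le k<n),$$
$$(RZ)_{N-1-k}=\frac1{k+1}\sum_{i+j=k}\frac{Z''_{ij}}{a_ia_j}\quad(0\le k<N-n).$$

In both models, with $X_\star=\Gamma z_\star$,
$$R\Gamma=I,\qquad\|R\|\le1,\qquad\|\Gamma\|\le3,\qquad\operatorname{rank}X_\star\le\rho.\tag{1}$$
The first identity is immediate. The rank bound holds because a Hankel matrix built from one exponential has rank at most one, and rank bounds survive limits and diagonal scaling.

The norm bounds need checking only in (U). There
$$\frac1{(i+j+1)a_ia_j}\le(i+j+1)^{-1/2},\tag{2}$$
so Cauchy–Schwarz gives $\|R\|\le1$. With $h=(k+2)/2$ we have
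$$\sum_{i+j=k}a_i^2a_j^2\le2h^{-1/2}\sum_{1\le l\le h}l^{-1/2}\le4,$$
so $\|\Gamma\|^2\le8$.

### The iteration

Define
$$\mathcal AZ=(BRZ,\ Z-\Gamma RZ),\qquad\bar y=(y,0),\qquad\bar\xi=(\xi,0),$$
with the Euclidean norm on pairs. Then $\bar y=\mathcal AX_\star+\bar\xi$.

Given $X_t$ of rank at most $\rho$, let $P_t,Q_t$ be the orthogonal projections onto the ranges of $X_t$ and $X_t^*$. The tangent space
$$\mathbb T_t=\{Z:(I-P_t)Z(I-Q_t)=0\}$$
consists of matrices of rank at most $2\rho$. One iteration is:

1. Compute $Z^{(0)}=\arg\min_{Z\in\mathbb T_t}\|\mathcal AZ-\bar y\|$.
2. For $0\le l<\nu$, set $Z^{(l+1)}=\bigl[Z^{(l)}-\tau\mathcal A^*(\mathcal AZ^{(l)}-\bar y)\bigr]_K$.
3. Set $X_{t+1}=[Z^{(\nu)}]_\rho$.

The signal estimate is $z_t=RX_t$.

In model (W) take $(K,\tau,\nu)=(r,1,1)$. Step 1 is then the SIHT subproblem, and Steps 2–3 reduce to
$$X_{t+1}=\bigl[\Gamma\bigl(z-B^*(Bz-y)\bigr)\bigr]_r,\qquad z=RZ^{(0)}.\tag{3}$$
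SIHT uses $X_{t+1}=[Z^{(0)}]_r$ instead, so we have added one gradient step.

In model (U) take $(K,\tau,\nu)=(800^2\rho,\,1/25,\,4200)$. These large constants are chosen only to keep the proof short.

Throughout, put
$$s=4K,\qquad\eta=\|R^*B^*\xi\|_{(s)},\qquad E_t=\|X_t-X_\star\|_F .$$
By (1), $\|z_t-z_\star\|_2\le E_t$. In both models, $\sigma_{\min}$ and $\kappa$ now refer to the nonzero singular values of $X_\star$.

**Theorem 1.** *In either model, let $B$ be Gaussian, let $u\ge1$, and suppose*
$$m\ge C(d+u).$$
*With probability at least $1-2e^{-u}$, the following hold for all nonzero $x_\star\in\mathcal S_r$ and all $\xi\in\mathbb C^m$, starting from $X_0=0$.*

*(a) For every $t\ge0$,*
$$E_{t+1}\le\tfrac14\min\{E_t,\ E_t^2/\sigma_{\min}\}+C\eta .$$

*(b) For $0<\varepsilon<1$ put $L=\log_2(1/\varepsilon)$ and*
$$t(\varepsilon)=\bigl\lceil\min\{L,\ \rho\,(3+\log_2(1+L))\}\bigr\rceil .$$
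*Then $E_t\le\max\{\varepsilon\|X_\star\|_F,\ C\eta\}$ for all $t\ge t(\varepsilon)$.*

*(c) Put $t_0=t(1/(2\kappa\sqrt\rho))$. For every $t\ge0$,*
$$\|z_{t_0+t}-z_\star\|_2\le2^{-2^t}\sigma_{\min}+C\eta .$$

*(d) In model (W), suppose $\operatorname{rank}X_\star=r$ and $\eta\le\sigma_{\min}/60$. Then $t$ steps of unmodified SIHT, started at $X_{t_0+3}$, also give error at most $2^{-2^t}\sigma_{\min}+C\eta$.*

*(e) We have $\eta\le2\|\xi\|_2$.*

*If $\xi$ is Gaussian then, outside a further event of probability $2e^{-u}$,*
$$\eta\le C\sigma\sqrt{(d+u)/m}.\tag{4}$$

Part (b) gives an iteration count that is doubly logarithmic in the accuracy and does not involve $\kappa$.

**Theorem 2.** *In either model, let $B$ and $\xi$ be Gaussian, with any $m\ge1$ and $\sigma>0$. For every estimator $\hat z(B,y)$ there is $x_\star\in\mathcal S_r$ such that*
$$\mathbb P\Bigl\{\|\hat z-z_\star\|_2\ge c\,\sigma\sqrt{r\log(eN/r)/m}\Bigr\}\ge\tfrac14 .$$

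In particular, error $O(\sigma)$ with probability above $3/4$ requires $m\gtrsim r\log(eN/r)$. So the sample size and the noise term in Theorem 1 are both of optimal order in (U). The same is true in (W) whenever $c_s=O(\log(eN/r))$, which includes the usual square Hankel matrix. This optimality concerns stable recovery, not exact recovery from noiseless data.

**Theorem 3.** *Let $y=x_\star+\sigma g$ with $x_\star\in\mathcal S_r$ and $g\sim\mathcal{CN}(0,I_N)$. Run the algorithm in model (U), with $B=I$ and $X_0=[\Gamma y]_\rho$, for $\lceil\log_2N\rceil$ iterations. For every $u\ge1$, with probability at least $1-2e^{-u}$ the output satisfies*
$$\|\hat x-x_\star\|_2^2\le C\sigma^2\bigl(r\log(eN/r)+u\bigr).$$

This estimator uses $O(\log N)$ least-squares solves and SVDs of polynomial size, and it does not need to know $\sigma$. As with the estimators of [1] and [6], our estimates need not themselves be sums of $r$ exponentials.

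## 3. Random Hankel matrices

In this section $g\sim\mathcal{CN}(0,I_N)$, $1\le r\le N$, and $p=\lceil\log(eN/r)\rceil$.

**Theorem 4.** *Let $n_1,n_2,w_k$ be as in (W). Let $M=(c_{ij}g_{i+j})$ be an $n_1\times n_2$ matrix with deterministic coefficients $|c_{ij}|\le w_{i+j}^{-1/2}$. Then*
$$\mathbb E\|M\|_{(r)}\le C\sqrt{r\bigl(n_2/n_1+\log(eN/r)\bigr)} .$$

For $r=1$ and square matrices, this improves the operator norm bound $O(\log N)$ of [2, 5] to $O(\sqrt{\log N})$. The idea is to split $M$ into a bounded number of pieces, in each of which a column (or row) involves only one block of the variables $g_k$.

**Lemma 5.** *Let $I_1,\dots,I_J$ be disjoint nonempty subsets of $\{0,\dots,N-1\}$. Let $M=(c_{ij}g_{i+j})$ have row and column indices in $\{0,\dots,N-1\}$. Suppose each column $j$ has an index $b(j)$ such that*
$$|c_{ij}|\le|I_{b(j)}|^{-1/2}\,\mathbf 1\{i+j\in I_{b(j)}\}\qquad\text{for all }i.$$
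*Then $\mathbb E\|M\|_{(r)}^2\le e\,r(J+p)$.*

*Proof.* Define $h_b(k)=|I_b|^{-1/2}g_k\mathbf 1\{k\in I_b\}$ for $0\le k<N$, and extend it $N$-periodically. Let
$$H_b=(h_b(i+j))_{0\le i,j<N},\qquad H=[H_1\ \cdots\ H_J].$$
Move column $j$ of $M$ to column $j$ of block $b(j)$, and pad with zeros. The resulting $N\times JN$ matrix $\widetilde M$ has the same nonzero singular values as $M$. Each of its entries is the corresponding entry of $H$ times a deterministic number of modulus at most one.

Expand $\operatorname{tr}(HH^*)^p$ as a sum of products of entries. Every product has nonnegative expectation, because
$$\mathbb E\prod_kg_k^{\alpha_k}\bar g_k^{\beta_k}=\prod_k\alpha_k!\,\mathbf 1\{\alpha_k=\beta_k\}.$$
Passing to $\widetilde M$ multiplies each term by a number of modulus at most one. Hence
$$\mathbb E\operatorname{tr}(MM^*)^p\le\mathbb E\operatorname{tr}(HH^*)^p .$$

Each $H_b$ is a circulant matrix with its columns permuted. So $HH^*=\sum_bH_bH_b^*$ is diagonal in the Fourier basis, with eigenvalues
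$$\mu_l=\sum_{b=1}^J\Bigl|\,|I_b|^{-1/2}\sum_{k\in I_b}g_ke^{-2\pi\mathrm ikl/N}\Bigr|^2,\qquad0\le l<N.$$
The sets $I_b$ are disjoint, so each $\mu_l$ is a sum of $J$ independent exponential variables of mean one. Therefore
$$\mathbb E\mu_l^p=J(J+1)\cdots(J+p-1)\le(J+p)^p.$$
By the inequalities of Hölder and Jensen,
$$\mathbb E\|M\|_{(r)}^2\le r^{1-1/p}\bigl(N(J+p)^p\bigr)^{1/p}=r(N/r)^{1/p}(J+p)\le e\,r(J+p).\qquad\blacksquare$$

*Proof of Theorem 4.* Split $M$ into three parts according to $k=i+j$. By the triangle inequality it suffices to bound each part.

*The part $k<n_1$.* Here $w_k=k+1$. The entries with $k<r$ have expected squared Frobenius norm at most $r$. Partition the remaining values of $k$ into the nonempty sets among
$$I_b=[2^{b-1}r,\,2^br)\cap\{0,\dots,n_1-1\},\qquad b\ge1.$$
There are at most $1+\log_2(N/r)$ of them. For $k\in I_b$ we have $w_k\ge|I_b|$, so $|c_{ij}|\le|I_b|^{-1/2}$.

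Split these entries into four matrices, according to the parity of $b$ and to whether $i\le j$ or $i>j$. If $i\le j$, then $k\in[j,2j]$. This interval cannot meet both $I_b$ and $I_{b'}$ when $b'\ge b+2$. Thus Lemma 5 applies to the two matrices with $i\le j$, and by symmetry to the transposes of the other two. This part contributes at most $C\sqrt{r\log(eN/r)}$.

*The part $k\ge n_2$.* Reverse the order of the rows and of the columns. This replaces $k$ by $N-1-k<n_1$ and preserves the weights, so the previous case applies.

*The part $n_1\le k<n_2$.* Here $w_k=n_1$. Cut this range into at most $n_2/n_1$ consecutive intervals $I_b$ of length $n_1$, the last possibly shorter. A column involves $n_1$ consecutive values of $k$, so it meets at most two intervals, and these are adjacent. Split by the parity of $b$ and apply Lemma 5 twice. This part contributes at most $C\sqrt{r(n_2/n_1+p)}$. $\blacksquare$

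In model (W), Theorem 4 applies directly to $R^*g=\Gamma g$. In model (U), by (2), it applies to each diagonal block of $R^*g$, with $n_1=n_2=n$ and length $2n-1\le N$. Since $s/r$ is an absolute constant, in both models
$$\mathbb E\|R^*g\|_{(s)}\le C\sqrt d.\tag{5}$$

For a $1$-Lipschitz function $f$, Gaussian concentration gives $\mathbb P\{f(g)>\mathbb Ef(g)+\sqrt u\}\le e^{-u}$. As $\|R\|\le1$,
$$\mathbb P\bigl\{\|R^*g\|_{(s)}>C\sqrt d+\sqrt u\bigr\}\le e^{-u}.\tag{6}$$

## 4. Restricted isometry

**Proposition 6.** *Let $B$ be Gaussian, $0<\delta<1$ and $m\ge C\delta^{-2}(d+u)$. With probability at least $1-2e^{-u}$,*
$$\bigl|\,\|BRZ\|_2-\|RZ\|_2\bigr|\le\delta\|Z\|_F\qquad\text{whenever }\operatorname{rank}Z\le s.\tag{7}$$

In model (W) this gives the LRIP with constant $3\delta$, and so improves [2, Theorem 1].

*Proof.* We use [10, Theorem 1.4]. If $A$ is a real standard Gaussian matrix with $m$ rows and $\Omega$ lies in the unit ball, then with probability at least $1-e^{-u}$,
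$$\sup_{h\in\Omega}\bigl|\|Ah\|_2-\sqrt m\|h\|_2\bigr|\le C\Bigl(\mathbb E\sup_{h\in\Omega}\langle\gamma,h\rangle+\sqrt u\Bigr),$$
where $\gamma$ is a real standard Gaussian vector.

Take $\Omega=\{RZ:\operatorname{rank}Z\le s,\ \|Z\|_F\le1\}\subset\mathbb C^N\cong\mathbb R^{2N}$. The expectation on the right equals $\sqrt2\,\mathbb E\|R^*g\|_{(s)}$, which is at most $C\sqrt d$ by (5).

Each of the maps $h\mapsto\sqrt{2m}\operatorname{Re}(Bh)$ and $h\mapsto\sqrt{2m}\operatorname{Im}(Bh)$ is a real standard Gaussian matrix. By a union bound, $\|\operatorname{Re}Bh\|_2$ and $\|\operatorname{Im}Bh\|_2$ are both within $\delta/\sqrt2$ of $\|h\|_2/\sqrt2$ for all $h\in\Omega$. The triangle inequality in $\mathbb R^2$ gives (7). $\blacksquare$

Suppose (7) holds with $\delta\le1/40$. Then
$$\alpha\|Z\|_F\le\|\mathcal AZ\|\le\beta\|Z\|_F\qquad\text{whenever }\operatorname{rank}Z\le s,\tag{8}$$
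with $(\alpha,\beta)=(1-\delta,1+\delta)$ in (W) and $(\alpha,\beta)=(1/4,5)$ in (U).

In (W) this follows, as observed in [2], from $\|Z\|_F^2=\|RZ\|_2^2+\|Z-\Gamma RZ\|_F^2$. In (U), (1) and (7) give $\|\mathcal AZ\|^2\le((1+\delta)^2+16)\|Z\|_F^2$ and
$$\|Z\|_F\le\|Z-\Gamma RZ\|_F+3\|BRZ\|_2+3\delta\|Z\|_F\le\sqrt{10}\,\|\mathcal AZ\|+\tfrac3{40}\|Z\|_F,$$
which imply (8).

## 5. One iteration

This section is deterministic and assumes (8). Put
$$F_t=(I-P_t)X_\star(I-Q_t).$$

**Lemma 7.** *The minimizer in Step 1 is unique, and*
$$\|Z^{(0)}-X_\star\|_F\le(1+\beta/\alpha)\|F_t\|_F+\eta/\alpha^2 .$$

*Proof.* By (8), $\mathcal A$ is injective on $\mathbb T_t$. Since $X_\star-F_t\in\mathbb T_t$, the matrix $\Delta=Z^{(0)}-X_\star+F_t$ lies in $\mathbb T_t$. The residual $\mathcal AZ^{(0)}-\bar y=\mathcal A\Delta-\mathcal AF_t-\bar\xi$ is orthogonal to $\mathcal A\Delta$. Using $\operatorname{rank}F_t\le\rho$ and $\mathcal A^*\bar\xi=R^*B^*\xi$, we get
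$$\|\mathcal A\Delta\|^2\le\beta\|F_t\|_F\|\mathcal A\Delta\|+\eta\|\Delta\|_F\le(\beta\|F_t\|_F+\eta/\alpha)\|\mathcal A\Delta\| .$$
Hence $\|\Delta\|_F\le(\beta/\alpha)\|F_t\|_F+\eta/\alpha^2$, and the claim follows. $\blacksquare$

The next lemma is a matrix version of a known type of hard-thresholding bound; compare [9, 11].

**Lemma 8.** *If $\operatorname{rank}X\le\rho\le k$, then for every $V$,*
$$\|[V]_k-X\|_F\le\bigl(1+\sqrt{\rho/k}\bigr)\|V-X\|_F .$$

*Proof.* Let $S=V-[V]_k$ and $\Delta=[V]_k-X$. Let $\Pi$ project onto the orthogonal complement of the range of $[V]_k$. Then $\Pi S=S$, and $\Pi\Delta=-\Pi X$ has rank at most $\rho$. Hence
$$\|\Delta\|_F^2=\langle V-X,\Delta\rangle-\langle S,\Pi\Delta\rangle\le\bigl(\|V-X\|_F+\|S\|_{(\rho)}\bigr)\|\Delta\|_F .$$
By monotonicity of the singular values and the Eckart–Young theorem,
$$\|S\|_{(\rho)}^2=\sum_{i=k+1}^{k+\rho}\sigma_i(V)^2\le\frac\rho k\sum_{i=\rho+1}^{k+\rho}\sigma_i(V)^2\le\frac\rho k\|V-X\|_F^2.\qquad\blacksquare$$

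**Lemma 9.** *Let $q=\max\{|1-\tau\alpha^2|,|1-\tau\beta^2|\}$. In Step 2,*
$$\|Z^{(l+1)}-X_\star\|_F\le\bigl(1+\sqrt{\rho/K}\bigr)\bigl(q\|Z^{(l)}-X_\star\|_F+\tau\eta\bigr).$$

*Proof.* Write $Z=Z^{(l)}$, $Y=Z-\tau\mathcal A^*(\mathcal AZ-\bar y)$ and $Z^+=[Y]_K$. Let $P$ project onto the sum of the ranges of $Z$, $X_\star$ and $Z^+$. This space has dimension at most $4K=s$.

On the matrix space $\{M:PM=M\}$, the compression of $\mathcal A^*\mathcal A$ has spectrum in $[\alpha^2,\beta^2]$, by (8). Since
$$Y-X_\star=(I-\tau\mathcal A^*\mathcal A)(Z-X_\star)+\tau\mathcal A^*\bar\xi,$$
it follows that
$$\|PY-X_\star\|_F\le q\|Z-X_\star\|_F+\tau\eta.\tag{9}$$

For any $M$ of rank at most $K$,
$$\begin{aligned}\|PY-M\|_F^2&\ge\|PY-PM\|_F^2=\|Y-PM\|_F^2-\|Y-PY\|_F^2\\&\ge\|Y-Z^+\|_F^2-\|Y-PY\|_F^2=\|PY-Z^+\|_F^2 .\end{aligned}$$
So $Z^+$ is also a best approximation of $PY$ of rank at most $K$. Apply Lemma 8 with $V=PY$, and then (9). $\blacksquare$

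**Proposition 10.** *If (7) holds with $\delta=1/40$, then for any $X_t$ of rank at most $\rho$,*
$$E_{t+1}\le\tfrac14\|F_t\|_F+C_0\eta,\tag{10}$$
*where $C_0=3$ in (W) and $C_0=81$ in (U).*

*Proof.* In (W), $q=2\delta+\delta^2$ and Step 3 changes nothing. Lemmas 7 and 9 give
$$E_{t+1}\le\frac{4q}{1-\delta}\|F_t\|_F+2\Bigl(\frac q{(1-\delta)^2}+1\Bigr)\eta\le10\delta\|F_t\|_F+3\eta.\tag{11}$$
This is valid for every $\delta\le1/40$ for which (7) holds.

In (U), Lemma 7 gives $\|Z^{(0)}-X_\star\|_F\le21\|F_t\|_F+16\eta$. Here $q=1-1/400$ and $\sqrt{\rho/K}=1/800$. So each gradient step multiplies the error by at most $1-1/800$ and adds at most $\eta/20$. Since $(1-1/800)^{4200}<1/168$,
$$\|Z^{(\nu)}-X_\star\|_F\le\frac{21\|F_t\|_F+16\eta}{168}+40\eta .$$
Step 3 at most doubles this, by Lemma 8 with $k=\rho$. $\blacksquare$

It remains to bound $F_t$. Let $\sigma_1\ge\dots\ge\sigma_{\rho_\star}>0$ be the nonzero singular values of $X_\star$. Define
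$$\theta_j=\Bigl(\sum_{i\ge j}\sigma_i^2\Bigr)^{1/2},\qquad\varphi(v)=\min\Bigl\{v,\ \min_{1\le j\le\rho_\star}\bigl(v^2/\sigma_j+\theta_{j+1}\bigr)\Bigr\}.$$
The function $\varphi$ is nondecreasing on $[0,\infty)$, and $\varphi(v)\le\min\{v,v^2/\sigma_{\min}\}$. The next lemma extends [12, Lemma 4.1], which corresponds to $j=\rho_\star$.

**Lemma 11.** $\|F_t\|_F\le\varphi(E_t)$.

*Proof.* Let $\Delta=X_\star-X_t$. Then $(I-P_t)X_\star=(I-P_t)\Delta$ and $X_\star(I-Q_t)=\Delta(I-Q_t)$. In particular $\|F_t\|_F\le E_t$.

Let $G_j$ be the pseudoinverse of $[X_\star]_j$. Its operator norm is $1/\sigma_j$, and $[X_\star]_j=X_\star G_jX_\star$. Thus
$$F_t=(I-P_t)\bigl(\Delta G_j\Delta+X_\star-[X_\star]_j\bigr)(I-Q_t),$$
which gives $\|F_t\|_F\le E_t^2/\sigma_j+\theta_{j+1}$. $\blacksquare$

## 6. Proofs of Theorems 1 and 3

*Proof of Theorem 1.* Work on the event of Proposition 6 with $\delta=1/40$. This event depends only on $B$. Proposition 10 and Lemma 11 give
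$$E_{t+1}\le\tfrac14\varphi(E_t)+C_0\eta\le\max\{\tfrac12\varphi(E_t),\,2C_0\eta\}.$$
The first inequality proves (a).

Define $v_0=\theta_1=E_0$ and $v_{t+1}=\varphi(v_t)/2$. Since $\varphi$ is nondecreasing and $\varphi(v)\le v$, induction gives
$$E_t\le\max\{v_t,\,2C_0\eta\}.\tag{12}$$

**(b)** We have $v_{t+1}\le v_t/2$, so $v_t\le\varepsilon\theta_1$ for $t\ge L$.

For the other bound we count the terms $v_t>\varepsilon\theta_1$. Each lies in one of at most $\rho$ intervals $(\ell,h]$, where $h=\theta_j$ and $\ell=\max\{\theta_{j+1},\varepsilon\theta_1\}$. The terms in one interval are consecutive. If $\ell\ge h/2$, the interval contains at most one term.

If $\ell<h/2$, then $\sigma_j^2=h^2-\theta_{j+1}^2\ge h^2/4$, and so $v_{t+1}\le v_t^2/h+\ell/2$. Whenever $v_{t+1}>\ell$, this implies
$$2v_{t+1}/h\le(2v_t/h)^2 .$$
Suppose the interval contains $a\ge3$ terms. The third is at most $h/4$, so the last one, $v$, satisfies
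$$\varepsilon<2v/h\le2^{-2^{a-3}}.$$
Hence $a\le3+\log_2(1+L)$.

In total, at most $\rho(3+\log_2(1+L))$ terms exceed $\varepsilon\theta_1$. Thus $v_t\le\varepsilon\theta_1$ for $t\ge t(\varepsilon)$, and (12) gives (b).

**(c)** Since $\theta_1\le\kappa\sqrt\rho\,\sigma_{\min}$, we have $v_{t_0}\le\sigma_{\min}/2$. The inequality $v_{t+1}\le v_t^2/\sigma_{\min}$ then gives $v_{t_0+t}\le2^{-2^t}\sigma_{\min}$. Apply (12).

**(d)** Let $E'_t$ be the Frobenius error after $t$ SIHT steps. By (12), $E'_0\le\max\{\sigma_{\min}/256,\,6\eta\}$. Lemmas 7, 8 and 11 give
$$E'_{t+1}\le5(E'_t)^2/\sigma_{\min}+3\eta\le\max\{10(E'_t)^2/\sigma_{\min},\,6\eta\}.$$
As $60\eta\le\sigma_{\min}$, induction yields $E'_t\le\max\{2^{-2^t}\sigma_{\min}/10,\,6\eta\}$.

**(e)** We have $\eta=\max|\langle\xi,BRZ\rangle|$ over matrices with $\operatorname{rank}Z\le s$ and $\|Z\|_F\le1$. By (7), this is at most $(1+\delta)\|\xi\|_2$.

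Finally, let $\xi$ be Gaussian. Conditionally on $\xi$, the vector $B^*\xi$ has the law of $\|\xi\|_2\,g/\sqrt m$. By Gaussian concentration, $\|\xi\|_2\le\sigma(1+\sqrt{u/m})\le2\sigma$ with probability at least $1-e^{-u}$. Together with (6) this gives (4). $\blacksquare$

*Proof of Theorem 3.* For $B=I$, (7) holds trivially. By (10) and $\|F_t\|_F\le E_t$,
$$E_t\le4^{-t}E_0+108\eta,\qquad\eta=\sigma\|R^*g\|_{(s)} .$$
Lemma 8 gives $E_0\le2\sigma\|\Gamma g\|_F\le6\sigma\|g\|_2$. By Gaussian concentration and (6), with probability at least $1-2e^{-u}$,
$$\|g\|_2\le\sqrt N+\sqrt u\qquad\text{and}\qquad\eta\le\sigma(C\sqrt d+\sqrt u).$$
For $t=\lceil\log_2N\rceil$ we obtain $\|\hat x-x_\star\|_2\le E_t\le C\sigma\sqrt{d+u}$. $\blacksquare$

## 7. Proof of Theorem 2

We embed sparse vectors in $\mathcal S_r$ and apply the standard Fano argument.

**Embedding.** Let $n_0=\lfloor N/2\rfloor$. For $v\in\mathbb C^{n_0}$ put
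$$(\Phi v)_k=n_0^{-1/2}\sum_{l=0}^{n_0-1}v_le^{2\pi\mathrm ilk/n_0},\qquad0\le k<N .$$
If $v$ is $r$-sparse then $\Phi v\in\mathcal S_r$. On any $n_0$ consecutive indices, $\Phi v$ has norm $\|v\|_2$.

Let $\omega=n_1$ in (W) and $\omega=1$ in (U). Then $D_{kk}^2\le\omega$ for all $k$. Also $D_{kk}^2\ge\omega/4$ whenever $\min\{k+1,N-k\}\ge N/4$, which holds on at least $n_0$ consecutive indices. Since $N\le3n_0$, the map $\Psi=\omega^{-1/2}D\Phi$ satisfies
$$\tfrac12\|v\|_2\le\|\Psi v\|_2\le2\|v\|_2 .$$

**Packing.** Choose $r$ disjoint groups of $\lfloor n_0/r\rfloor$ coordinates. Consider the vectors supported on these groups with exactly one nonzero entry in each, taken from $\{\pm1,\pm\mathrm i\}$. There are $Q^r$ of them, where
$$Q=4\lfloor n_0/r\rfloor\ge\max\{4,\,2N/(3r)\}.$$

Start with four such vectors $\pm v,\pm\mathrm iv$. Extend them to a maximal family $\mathcal V$ in which any two members differ in more than $r/4$ groups. At most $2^rQ^{r/4}\le Q^{3r/4}$ vectors differ from a given one in at most $r/4$ groups. Therefore $|\mathcal V|\ge\max\{4,Q^{r/4}\}$, and
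$$\log|\mathcal V|\ge c\,r\log(eN/r).$$
Distinct members satisfy $r/2<\|v-v'\|_2^2\le4r$.

**Testing.** Set $z_v=\lambda\Psi v$, where $\lambda^2r=\sigma^2\log|\mathcal V|/(64m)$. For $v\ne v'$,
$$\lambda^2r/8<\|z_v-z_{v'}\|_2^2\le16\lambda^2r .$$
The Kullback–Leibler divergence between the corresponding laws of $(B,y)$ is
$$\frac m{\sigma^2}\,\mathbb E\|B(z_v-z_{v'})\|_2^2=\frac m{\sigma^2}\|z_v-z_{v'}\|_2^2\le\tfrac14\log|\mathcal V| .$$
By Fano's inequality, any rule for identifying $v$ fails, for some $v$, with probability at least
$$1-\frac{\frac14\log|\mathcal V|+\log2}{\log|\mathcal V|}\ge\frac14 .$$
The rule that selects the point $z_v$ nearest to $\hat z$ can fail only if $\|\hat z-z_\star\|_2^2\ge\lambda^2r/32$. This quantity is at least $c\sigma^2r\log(eN/r)/m$. $\blacksquare$

## 8. Cost compared with SIHT

Both remarks concern model (W). As in [1], the analysis assumes that Step 1 is solved exactly.

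**Length of the initial phase.** In Theorem 1(c), $\kappa$ enters only through $t_0\le\lceil\log_2(2\kappa\sqrt r)\rceil$. At the sample size of [1] it disappears there too.

Indeed, suppose $m\ge C\kappa^2(d+u)$. For $r\ge2$, the hypothesis of [1] implies this up to the constant, even with $u=(c_s+\log N)\log N$, the confidence level used there. We may then take $\delta=1/(40\kappa)$ in (11), so (12) holds with $v_{t+1}=\varphi(v_t)/(2\kappa)$. Hence $t_0$ can be replaced by $1+\lceil\log_2\sqrt r\,\rceil$. The resampling initialization of [1] takes at least $1+\lceil\log_2r\rceil$ steps.

**An approximate SVD suffices.** Let $Y$ be the Hankel matrix truncated in (3). Let $\widetilde Y$ be any matrix of rank at most $4r$ with
$$\|Y-\widetilde Y\|_{\rm op}\le2\sigma_{2r+1}(Y),$$
and set $X_{t+1}=[\widetilde Y]_r$ instead.

Put $S=Y-X_\star$. The argument for (9), with the range of $[S]_r$ in place of that of $Z^+$, gives
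$$\|S\|_{(r)}\le q\|Z^{(0)}-X_\star\|_F+\eta .$$
By Weyl's inequality, $\sigma_{2r+1}(Y)\le\sigma_{r+1}(S)\le\|S\|_{(r)}/\sqrt r$. Since $\widetilde Y-X_\star$ has rank at most $5r$, Lemma 8 gives
$$E_{t+1}\le2\|\widetilde Y-X_\star\|_{(5r)}\le2\bigl(2\sqrt5+\sqrt5\bigr)\|S\|_{(r)}\le14\|S\|_{(r)} .$$
With $\delta=1/250$, Lemma 7 now yields (10) with $C_0=15$. So Theorem 1(a)–(c) continue to hold.

Randomized subspace iteration [13] finds such a $\widetilde Y$ with high probability from $O(\log N)$ multiplications of $Y$ and $Y^*$ by blocks of $4r$ vectors. With the FFT, the added step costs $O(mN+rN\log^2N+r^2N\log N)$ operations. Like the steps of SIHT, this is nearly linear in $N$.
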